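# Integral stable operations and cooperations in Hermitian K-theory and Witt theory over any base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ananyevskiy computed the rational stable operations and cooperations of Witt theory over fields of characteristic ≠ 2. We compute both integrally, over every quasi-compact quasi-separated scheme, for Witt theory and for Hermitian K-theory. We deduce that both spectra have unique $E_\infty$-structures, construct and classify their $E_\infty$ Adams operations over ℤ in the Hermitian case, and show that both Bousfield localizations are smashing.

## 1. Introduction

Throughout, $S$ is a quasi-compact quasi-separated scheme, on which 2 need not be invertible. Let $KQ$, $KW=KQ[\eta^{-1}]$ and $KGL$ in $SH(S)$ denote Hermitian K-theory, Witt theory and algebraic K-theory. Write $E_{p,q}=E^{-p,-q}=\pi_{p,q}E$. We use the following classes:

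- the Bott element $\beta\in KQ_{8,4}$;
- the hyperbolic plane $h=1+\langle-1\rangle\in KQ_{0,0}$;
- the symplectic plane $\tau\in KQ^{4,2}$;
- $x=[U]-\tau\in KQ^{4,2}(HP^\infty)$, where $U$ is the tautological bundle.

### Known results

Over a field $k$ of characteristic ≠ 2, Ananyevskiy [An] showed that evaluation on the powers of $\beta$ is an isomorphism
$$Ev\colon KW_{\mathbb Q}^{0,0}KW_{\mathbb Q}\to\prod_{\mathbb Z}W(k)_{\mathbb Q}.$$
He also computed the ring $(KW_{\mathbb Q})_{**}KW_{\mathbb Q}$ and the additive structure of $KW_{**}KW$.

Over the same fields, Bachmann and Hopkins [BH] computed the operations of 2-local connective Witt theory. Over $\mathbb Z[1/2]$, Adams operations on $KQ$ were constructed by Fasel and Haution [FH] and, as $E_\infty$-maps, in [BH]. Balderrama, Ormsby and Quigley [BOQ] identified the $KGL/2$-local sphere when 2 is invertible.

For $KGL$, the cooperations and the uniqueness of the $E_\infty$-structure are due to Naumann, Spitzweck and Østvær [NSØ1, NSØ2]. The topological prototypes are [AHS, AC, BR, Bo].

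### New results

For a prime $p$, let $\Gamma_p\subset\mathbb Z_p^\times$ be the group of squares. Put
$$M=\{f\in\mathbb Q[v^{\pm1}] : f(\Gamma_p)\subset\mathbb Z_p\text{ for all }p\}.$$
This ring is free as an abelian group (Lemma 3.1). For a spectrum $N$, write $N\otimes M$ for the sum of copies of $N$ indexed by a basis of $M$. In Theorems A–D, $E$ is either $KQ_S$ or $KW_S$.

**Theorem A (cooperations).** There is a ring map $\iota\colon M\to KQ_{0,0}KQ$, defined over ℤ, which induces an equivalence of $E$-modules $E\otimes M\simeq E\wedge E$ for every $S$. In particular,
$$E_{**}E\cong E_{**}\otimes M\quad\text{as }E_{**}\text{-algebras}.$$
The ring $M$ is a Hopf algebra with $v$ group-like, and $\iota$ respects the counit, comultiplication and conjugation. The right unit satisfies
$$\eta_R(h)=h,\qquad \eta_R(\tau)=v^{-1}\tau,\qquad \eta_R(\beta)=v\Bigl(1+h\,\frac{v-1}{2}\Bigr)\beta .$$
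In $KW$ we have $h=0$, so $\eta_R(\beta)=v\beta$.

For $\varphi\in E^{p,q}E$, let $\tilde\varphi\colon E_{**}E\to E_{**}$ be the $E_{**}$-linear map induced by $\mathrm{mult}\circ(1\wedge\varphi)$. Put $\langle\varphi,f\rangle=\tilde\varphi(\iota f)$.

**Theorem B (operations).**

1. The pairing gives isomorphisms $E^{p,q}E\cong\operatorname{Hom}(M,E^{p,q})$.
2. If $\Delta f=\sum f'\otimes f''$, then $\langle\varphi\circ\theta,f\rangle=\tilde\varphi\bigl(\sum\iota(f')\,\eta_R\langle\theta,f''\rangle\bigr)$.
3. An operation is determined by its values on the classes $\beta^mx\in E^{**}(HP^n)$, for $m\in\mathbb Z$ and $n\ge1$.
4. Let $S=\operatorname{Spec}k$, where $k$ is a field of characteristic ≠ 2. Then
$$KQ^{0,0}KQ\cong\operatorname{Hom}(M,GW(k)),\qquad KW^{0,0}KW\cong\operatorname{Hom}(M,W(k))$$
as rings, with the convolution product on the right. The integral map $Ev$ is injective if $W(k)$ is torsion-free, and has uncountable kernel otherwise. If $k$ is not formally real, then $KW^{0,0}KW=W(k)[[\psi^3-1]]$.

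Here, for $m\in\mathbb Z[1/n]^\times$, the *Adams operation* $\psi^m\colon E\to E[1/n]$ is defined by $\langle\psi^m,f\rangle=f(m^2)$; see Lemma 5.1. For an odd integer $m$, Theorem A gives $\psi^m(\beta)=m^2m_\epsilon^2\beta$, which is the formula of [BH].

**Theorem C ($E_\infty$-rigidity).**

1. Let $D$ be an $E_\infty$-ring in $SH(S)$. Every homotopy ring map $E\to D$ lifts to an $E_\infty$-map. The homotopy classes of $E_\infty$-maps lifting it are in bijection with $\operatorname{Ext}(\mathbb Q,D_{1,0})$. If $D$ is $p$-complete, these maps form a contractible space.
2. Up to equivalence, $E$ has a unique $E_\infty$-structure refining its homotopy ring structure.
3. Every $\psi^m$ lifts to an $E_\infty$-map. Over ℤ and for odd $n$, the map $m\mapsto\psi^m$ is a bijection
$$\mathbb Z[1/n]^\times/\{\pm1\}\to\pi_0\operatorname{Map}_{E_\infty}(KQ,KQ[1/n]).$$

**Theorem D (localization).** For a prime $p$, choose an integer $g$ such that $g^2$ topologically generates $\Gamma_p$; take $g=3$ if $p=2$. Let $J_p$ be the fibre of $\psi^g-1$ on $E_{(p)}$.

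1. For every $X\in SH(S)$ we have $L_{E/p}X\simeq(J_p\wedge X)^\wedge_p$.
2. For $E=KQ$ we also have $L_{KGL/2}X\simeq(J_2\wedge X)^\wedge_{2,\eta}$.
3. The localization $L_E$ is smashing.

To my knowledge, the integral computations for $KQ$ are new even over fields, as are C(1), C(2) and D(3). For $KW$ over a field of characteristic ≠ 2, the additive part of Theorem A is in [An], and the 2-local part of Theorem B is a periodic counterpart of the computation in [BH]. Statement D(2) removes the hypothesis $1/2\in\mathcal O_S$ from the main theorem of [BOQ], whose authors suggested looking for a proof through cooperations. The right unit on the remaining coefficients of $E$ depends on $S$, and we do not compute it.

**Method.** A flatness argument reduces Theorem A to a computation over ℝ. There the cooperations form a lattice in the product of the rational cooperations of $KGL$ and of $KW$. The two factors are glued by a mod 2 congruence between the expansions of a Chebyshev polynomial at 2 and at 0.

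## 2. Quoted results

**(Q1)** ([CHN]; see [KR, Thm 2.1].) The spectrum $KQ_S$ is an $E_\infty$-ring, compatible with base change, and $\beta$ is invertible. The forgetful ring map identifies $KGL$ with $KQ/\eta$. It sends $\beta$ to $u^4$, where $u\in KGL_{2,1}$ is the Bott element. Over ℝ, $KQ$ is the usual Hermitian K-theory ring spectrum of [PW2] and [An, §6].

**(Q2)** ([Ku], [KR, Thms 2.2 and 2.3].) The spectrum $KQ_{\mathbb Z}$ is a sequential colimit of the spectra $\Sigma^{-8n-4,-4n-2}\Sigma^\infty(\mathbb Z\times HGr)$, where $HGr$ is the infinite quaternionic Grassmannian. It is symplectically oriented.

The map $KQ_{4*,2*}(\mathbb Z)\to KQ_{4*,2*}(\mathbb R)$ is bijective, and $KQ_{1,0}(\mathbb Z)$ is finite ([CDH, §3.2]; see also the proof of [KR, Thm 2.3]). So the groups $A_i=KQ_{4i,2i}(\mathbb Z)$ are
$$A_{2m}=(\mathbb Z\oplus\mathbb Zh)\beta^m,\qquad A_{2m-1}=\mathbb Z\,\tau\beta^m .$$

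**(Q3)** ([PW1].) Symplectically oriented ring spectra satisfy the quaternionic projective bundle theorem and the splitting principle. If $G$ is a finite quaternionic Grassmannian and $X$ is smooth, the cohomology of $G\times X$ is free over that of $X$ on finitely many polynomials in the Borel classes.

Moreover $\Sigma^\infty G_+$ is a finite cell spectrum [RSØ, §3], [Ku], hence dualizable. It follows that $KQ\wedge G_+$ is a finite sum of modules $\Sigma^{4i,2i}KQ$.

**(Q4)** ([An, Thm 5.10, §6, Lemma 9.1].) Work over ℝ. Let $s_i$ be the $i$-th power sum of the Borel roots, so that $s_1$ is the first Borel class.

(a) We have $KQ=\operatorname{colim}_n\Sigma^{-8n-4,-4n-2}\Sigma^\infty HGr$, and the $n$-th map to $KQ$ is the class $\beta^{-n}s_1$. The restriction of $x$ to $HP^1$ is the suspension of 1.

(b) $KQ_{**}(HGr_+)$ is spanned by the images of the orthogonal sum maps $(HP^\infty)^r\to HGr$.

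(c) Let $H$ be the trivial symplectic plane. On $HP^1\times HP^1\times HP^\infty$ consider $V=(U-H)\boxtimes(U-H)\boxtimes(U-H)$. Let $y_1,y_2,x$ be the first Borel classes of the three tautological bundles. In $KW$,
$$s_i(V)=\begin{cases}y_1y_2\bigl(i^2\beta x^i-4i(i-1)x^{i-2}\bigr)& i\text{ odd},\\ 0& i\text{ even}.\end{cases}$$

**(Q5)** ([NSØ1], [An, Thm 1.2].) Let subscripts $l,r$ denote images under the left and right units. Over ℝ,
$$\pi_{2*,*}(KGL\wedge KGL)_{\mathbb Q}=\mathbb Q[u_l^{\pm1},u_r^{\pm1}],\qquad \pi_{4*,2*}(KW\wedge KW)_{\mathbb Q}=\mathbb Q[\beta_l^{\pm1},\beta_r^{\pm1}].$$

## 3. The ring M

**Lemma 3.1.** The group $M$ is free abelian, and $M\otimes\mathbb Q=\mathbb Q[v^{\pm1}]$. Evaluation identifies $M/p^n$ with the ring $C(\Gamma_p,\mathbb Z/p^n)$ of continuous functions.

*Proof.* The substitution $v=w^2$ embeds $M$ in
$$\{f\in\mathbb Q[w^{\pm1}]: f(n)\in\mathbb Z[1/n]\text{ for all }n\neq0\}.$$
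This group is $KU_0KU$ by [AHS] and is free by [AC]. So $M$ is free. The second claim holds because $\mathbb Z[v^{\pm1}]\subset M$.

If $f\in M$ and $f(\Gamma_p)\subset p^n\mathbb Z_p$, then $f/p^n\in M$. This gives injectivity of $M/p^n\to C(\Gamma_p,\mathbb Z/p^n)$. Each $\binom vi$ has a prime-to-$p$ multiple in $M$. By Mahler's theorem these polynomials span $C(\mathbb Z_p,\mathbb Z/p^n)$, which surjects onto $C(\Gamma_p,\mathbb Z/p^n)$. ∎

For $i\ge1$ define polynomials $P_i^+$ and $P_i^-$ by
$$P_i^+=\frac{2\prod_{l=1}^{i-1}(v-l^2)}{(2i)!},\qquad P^-_{2j+1}=\frac{(-1)^j\prod_{l=0}^{j-1}\bigl(v-(2l+1)^2\bigr)}{4^j\,(2j+1)!},\qquad P^-_{2j}=0 .$$

**Lemma 3.2.**

(a) $P_i^\pm\in M$, and $P_i^+-P_i^-\in2M$.

(b) Each of the families $(P_i^+)$ and $(P_i^-)$ generates $M$ as a $\mathbb Z[v^{\pm1}]$-module.

*Proof.* (a) Define $C_n\in\mathbb Z[z]$ by $C_n(L+L^{-1})=L^n+L^{-n}$. Applying $(L\,d/dL)^2$ gives
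$$(z^2-4)C_n''+zC_n'=n^2C_n.$$
We have $C_n(2)=2$. For odd $n$, the polynomial $C_n$ is odd and $C_n'(0)=\pm n$. Solving the differential equation in power series at 2 and at 0 gives
$$C_n(z+2)-2=n^2\sum_iP_i^+(n^2)z^i\qquad(n\ge1),\tag{3.1}$$
$$C_n(z)=\pm n\sum_iP_i^-(n^2)z^i\qquad(n\text{ odd}).\tag{3.2}$$

The left sides are integral polynomials, congruent modulo 2. So for odd $n$ the numbers $P_i^\pm(n^2)$ lie in $\mathbb Z[1/n]$ and are congruent modulo 2. Squares of odd positive integers prime to $p$ are dense in $\Gamma_p$, and (a) follows by continuity.

(b) Let $f\in M$. For large $N$, the polynomial $g=v^Nf$ vanishes at 0 and is integral at every square $n^2$. Indeed, $g(n^2)$ is $p$-integral for $p\nmid n$ by the definition of $M$. For $p\mid n$, the power of $v$ clears the denominators.

The polynomial $vP_i^+$ has degree $i$, vanishes at $0^2,\dots,(i-1)^2$, and equals 1 at $i^2$. By successive interpolation, $g$ is an integral combination of the $vP_i^+$.

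Likewise, $f_j=(-1)^j(2j+1)P^-_{2j+1}$ has degree $j$, vanishes at $1^2,3^2,\dots,(2j-1)^2$, and equals 1 at $(2j+1)^2$. So $g$ is also an integral combination of the $f_j$. ∎

The last step also shows that $M$ is the group denoted $\mathrm M$ in [An, Thm 1.3].

## 4. Proof of Theorem A

Put $F_i=\pi_{4i,2i}(KQ_{\mathbb Z}\wedge KQ_{\mathbb Z})$. Then $F_*$ is a commutative $A_*$-algebra via the left unit.

### Step 1. Flatness and base change

**Lemma 4.1.** The $A_*$-module $F_*$ is flat. For every $S$, the map
$$KQ_{**}(S)\otimes_{A_*}F_*\to\pi_{**}(KQ_S\wedge KQ_S)$$
is bijective.

*Proof.* Call $X\in SH(\mathbb Z)$ *good* if $KQ_{4*,2*}X$ is flat over $A_*$ and the map
$$KQ_{**}(S)\otimes_{A_*}KQ_{4*,2*}X\to\pi_{**}(KQ_S\wedge X_S)$$
is bijective for all $S$. By (Q3), $\Sigma^\infty G_+$ is good for each finite quaternionic Grassmannian $G$. Good objects are closed under sums, retracts, filtered colimits and the shifts $\Sigma^{4i,2i}$. So $KQ$ is good by (Q2). ∎

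Since $A_*$ is torsion-free, so is $F_*$. By (Q2) and the lemma, $F_*$ is unchanged by base change to ℝ. **In Steps 2–4 we work over ℝ.**

### Step 2. Generators

In the $(KQ\wedge KQ)$-cohomology of $HP^\infty$, write
$$x_r=\sum_{i\ge1}c_i\,x_l^i,\qquad c_i\in F_{i-1}.\tag{4.1}$$
By (Q4a), $c_1=1$. The cohomology groups involved are the same over ℤ and ℝ, so (4.1) holds over every base.

**Lemma 4.2.** The elements $\beta_r^{\,n}c_i$, for $n\in\mathbb Z$ and $i\ge1$, span $F_*$ over $A_*$.

*Proof.* The reduced $KQ$-homology of $HP^\infty$ is free on classes $\chi_i$ dual to the $x^i$. Under the universal coefficient isomorphism, $x_r$ corresponds to the map $x_*$ from this module to $KQ_{**}KQ$. Hence $x_*(\chi_i)=c_i$.

The pullback of $s_1$ to $(HP^\infty)^r$ is $\sum_j\mathrm{pr}_j^*x$. By (Q4b), the image of $(s_1)_*$ is therefore contained in the image of $x_*$. Now apply (Q4a), noting that multiplication by $\beta$ on the second factor of $KQ\wedge KQ$ induces multiplication by $\beta_r$. ∎

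### Step 3. Rational coordinates

There is a unit $t=\pm u^2$ such that the forgetful map sends the class of a symplectic bundle $V$ to $t^{-1}[V]$. The sign is a convention and plays no role. Write
$$t=t_l,\qquad w=u_r/u_l,\qquad b=\beta_l,\qquad v=\beta_r/\beta_l,$$
the first two for $KGL$ and the last two for $KW$. By (Q5) we obtain a ring map
$$\Phi=(\Phi^+,\Phi^-)\colon F_*\to\mathbb Q[t^{\pm1},w^{\pm1}]\times\mathbb Q[b^{\pm1},v^{\pm1}].$$

*The map $\Phi$ is injective.* Since $F_*$ is torsion-free, we may rationalize and use Morel's splitting into plus and minus parts. On the plus part $\eta=0$, so $KQ\to KQ/\eta=KGL$ is split injective. On the minus part $\eta$ is invertible, so $KQ=KW$. This proves the claim.

We identify $F_*$ with its image, and in the first factor we write $v$ for $w^2$. Then $t_r=tv$, and
$$h_l=h_r=(2,0),\quad \tau_l=(2t^{-1},0),\quad \tau_r=(2t^{-1}v^{-1},0),\quad \beta_l=(t^2,b),\quad \beta_r=(t^2v^2,bv).\tag{4.2}$$

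**Lemma 4.3.** We have $c_{2j+1}=(t^{2j}P^+_{2j+1},\ b^jP^-_{2j+1})$ and $c_{2j}=(t^{2j-1}P^+_{2j},\ 0)$.

*Proof. First coordinate.* Let $L$ be the class of the tautological line bundle on $\mathbb P^\infty$. In $(KGL\wedge KGL)_{\mathbb Q}$-cohomology, $L_r=g(L_l)$ for a power series $g$ in $L_l-1$. Tensor products give $g(LL')=g(L)g(L')$, so $g(L)=L^a$ for some $a$. On $\mathbb P^1$, the class $L-1$ is $u$ times a class from the sphere spectrum. Hence $a=w$.

Since (3.1) holds for all positive integers $n$, we have an identity in $\mathbb Q[w][[L-1]]$:
$$L^w+L^{-w}-2=w^2\sum_iP_i^+(w^2)(L+L^{-1}-2)^i .$$
For the symplectic bundle $L\oplus L^{-1}$,
$$x_l=t^{-1}(L_l+L_l^{-1}-2),\qquad x_r=t^{-1}w^{-2}(L_l^w+L_l^{-w}-2).$$
Therefore $x_r=\sum t^{i-1}P_i^+(v)\,x_l^i$. The leading term of $x_l$ is $t^{-1}(L_l-1)^2$, so we may compare coefficients with (4.1).

*Second coordinate.* Work in $(KW\wedge KW)_{\mathbb Q}$-cohomology, and put $d_i=\Phi^-(c_i)$. By additivity and the splitting principle, (4.1) gives
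$$s_1(V)_r=\sum_i d_i\,s_i(V)_l$$
for virtual symplectic bundles $V$ on smooth affine schemes.

Apply this to the bundle in (Q4c), restricted to $HP^1\times HP^1\times HP^n$ for each $n$. The classes $y_1,y_2$ come from the sphere spectrum, so their left and right images agree. Taking the coefficient of $y_1y_2$ gives
$$bv\sum_id_ix_l^i=\sum_{i\text{ odd}}d_i\bigl(i^2b\,x_l^i-4i(i-1)x_l^{i-2}\bigr).$$
So $d_i=0$ for even $i$. For odd $i$,
$$4(i+1)(i+2)\,d_{i+2}=-b\,(v-i^2)\,d_i .$$
Together with $d_1=1$, this gives the formula. ∎

### Step 4. The lattice

Embed $N_*=A_*\otimes M$ in the target of $\Phi$, using the left unit on $A_*$ and $f\mapsto(f,f)$ on $M$. By (Q2) and (4.2),
$$N_{2m}=\{(t^{2m}f,\,b^mg): f,g\in M,\ f-g\in2M\},\qquad N_{2m+1}=(2t^{2m+1}M,\,0).$$

**Proposition 4.4.** $F_*=N_*$.

*Proof.* Since $v-1\in2M$, the ring $N_*$ contains $\beta_r^{\pm1}$. By Lemmas 3.2(a) and 4.3 it contains every $c_i$. Lemma 4.2 then gives $F_*\subset N_*$.

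Conversely, $P_2^+=(v-1)/12$. So $F_0$ contains $6\tau_lc_2=(v-1,0)$, and hence $(v,1)$. It also contains $(\beta_r/\beta_l)^{\pm1}=(v^{\pm2},v^{\pm1})$. It therefore contains
$$(v,v)=(v^2,v)-(v,1)(v-1,0),\qquad (v^{-1},v^{-1})=(v,1)(v^{-2},v^{-1}).$$
Thus $F_*$ is a $\mathbb Z[v^{\pm1}]$-submodule of $N_*$.

For every integer $k$, the element $(2t^k,0)$ lies in $A_k$. Multiplying the $c_i$ by these elements shows that $(2t^dP_i^+,0)\in F_d$ for all $d$ and $i$. By Lemma 3.2(b), $F_d$ contains $(2t^dM,0)$.

For odd $d$, this subgroup is all of $N_d$. For $d=2m$, it is the kernel of the second projection $N_{2m}\to b^mM$. The image of $F_{2m}$ under that projection contains every $b^mP^-_{2j+1}$, so it equals $b^mM$ by Lemma 3.2(b). ∎

### Step 5. Conclusion

Let $\iota\colon M\to F_0$ be the inclusion. Lemma 4.1 and Proposition 4.4 give
$$KQ_{**}(S)\otimes M\cong\pi_{**}(KQ_S\wedge KQ_S)$$
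for every $S$. Taking for $S$ all smooth ℤ-schemes of finite type shows that $KQ\otimes M\to KQ\wedge KQ$ is an equivalence over ℤ. Base change gives the equivalence over any $S$. Inverting $\eta$ gives it for $KW$.

The formulas for $\eta_R$ follow from (4.2).

It remains to identify the Hopf structure. Rationally, $h/2$ is an idempotent on which the two units agree. On the corresponding factor, $\tau$ is invertible and $v=\tau_l/\tau_r$. On the complementary factor, $v=\beta_r/\beta_l$. In any Hopf algebroid, an element of the form $a_r/a_l$ is group-like, has counit 1, and is sent to its inverse by the conjugation. So $v$ has these properties.

The groups $A_*$, $F_*$ and $F_*\otimes_{A_*}F_*\cong F_*\otimes M$ are torsion-free. Hence the counit, conjugation and comultiplication send $\iota(f)$ to $f(1)$, $f(v^{-1})$ and $f(v\otimes v)$. Finally,
$$f(v\otimes v)\in A_0\otimes M\otimes M=(M\otimes M)\oplus h(M\otimes M),$$
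and its $h$-component vanishes. So $f(v\otimes v)\in M\otimes M$. This proves Theorem A. ∎

## 5. Proof of Theorem B

**Lemma 5.1.** Let $N$ be an $E$-module in the homotopy category. Then $\iota$ induces an equivalence $N\otimes M\simeq N\wedge E$. The pairing induces a bijection $[E,N]\cong\operatorname{Hom}(M,N_{0,0})$.

*Proof.* A map of homotopy $E$-modules $E\wedge X\to E\wedge Y$ is the same as a map $X\to E\wedge Y$. Through the action of $E$ on $N$, it induces maps $N\wedge X\to N\wedge Y$ and $[Y,N]\to[X,N]$. These constructions respect composition and identities. Apply them to the isomorphism of Theorem A, with $X=\mathbb 1\otimes M$ and $Y=E$. ∎

Taking $N=\Sigma^{p,q}E$ proves (1). Taking $N=KW_{\mathbb Q}$ recovers the bijectivity of Ananyevskiy's map $Ev$.

**(2)** We suppress suspensions. The map $1\wedge\theta$ is the composite
$$E\wedge E\xrightarrow{1\wedge\mathrm{unit}\wedge1}E\wedge E\wedge E\xrightarrow{1\wedge(\mathrm{mult}\circ(1\wedge\theta))}E\wedge E .$$
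The first arrow induces the comultiplication. Hence
$$(1\wedge\theta)_*\iota(f)=\sum\iota(f')\,\eta_R\langle\theta,f''\rangle.\tag{5.1}$$
Applying $\tilde\varphi$ proves (2).

**(3)** Since $\varphi=\tilde\varphi\circ\eta_R$, equation (4.1) gives
$$\varphi(\beta^mx)=\sum_i\tilde\varphi(\beta_r^mc_i)\,x^i.$$
The elements $\beta_r^mc_i$ span $E_{**}E$ by Lemmas 4.1 and 4.2. So these values determine $\tilde\varphi$, and hence $\varphi$.

**(4)** The ring $E_{0,0}$ is $GW(k)$ or $W(k)$. It is generated by the classes $\langle a\rangle$, which come from the sphere spectrum. So the two units agree on it, and (2) becomes the convolution formula.

In $KW$ we have $\beta^{-m}\varphi(\beta^m)=\langle\varphi,v^m\rangle$. Thus $Ev$ is restriction to $\mathbb Z[v^{\pm1}]$, and
$$\ker Ev=\operatorname{Hom}\bigl(M/\mathbb Z[v^{\pm1}],\,W(k)\bigr).$$
The group $M/\mathbb Z[v^{\pm1}]$ is torsion, so the kernel vanishes if $W(k)$ is torsion-free. Otherwise $W(k)$ has an element of order 2, because its torsion is 2-primary. By Lemma 3.1, $M/\mathbb Z[v^{\pm1}]$ surjects onto the infinite-dimensional space $C(\Gamma_2,\mathbb F_2)/\mathbb F_2$. The kernel is then uncountable.

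If $k$ is not formally real, then $2^eW(k)=0$ for some $e$. Lemma 3.1 identifies the convolution algebra with
$$\operatorname{Hom}\bigl(C(\Gamma_2,\mathbb Z/2^e),W(k)\bigr)=\lim_n W(k)[\Gamma_2/\Gamma_2^{2^n}].$$
The group $\Gamma_2\cong\mathbb Z_2$ is topologically generated by 9, which corresponds to $\psi^3$. Put $T=\psi^3-1$. Since 2 is nilpotent, the ideals $((1+T)^{2^n}-1)$ and $(T^m)$ define the same topology on $W(k)[T]$. So the limit is $W(k)[[T]]$. ∎

For example, over ℂ we get $KW^{0,0}KW=\mathbb F_2[[T]]$, although $KW_{\mathbb Q}=0$.

## 6. Proof of Theorem C

The argument uses that rings of numerical polynomials are ind-étale modulo each prime. This idea is taken from [BR] and [NSØ2].

**Proposition 6.1.** Let $D$ be an $E_\infty$-ring with a homotopy ring map $\varphi\colon E\to D$, and use $\varphi$ to define the pairing of Lemma 5.1. Then the map
$$\pi_0\operatorname{Map}_{E_\infty}(E,D)\to\operatorname{Hom}_{\rm Ring}(M,D_{0,0}),\qquad\theta\mapsto\langle\theta,-\rangle,$$
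is surjective. Each fibre is in bijection with $\operatorname{Ext}(\mathbb Q,D_{1,0})$. If $D$ is $p$-complete, the space of maps over each ring homomorphism is contractible.

*Proof. Reduction to ordinary spectra.* Consider the connective $E_\infty$-rings
$$R=\tau_{\ge0}\operatorname{map}(\mathbb 1,D),\qquad B=\tau_{\ge0}\operatorname{map}(\mathbb 1,D\wedge E).$$
By Lemma 5.1, $D\wedge E$ is a free $D$-module on a basis of $M$. Since $\mathbb 1$ is compact, $B$ is a free $R$-module on the same basis, and $\pi_0B=\pi_0R\otimes M$ as rings. Hence $D\otimes_RB\to D\wedge E$ is an equivalence of $E_\infty$-$D$-algebras. By adjunction,
$$\operatorname{Map}_{E_\infty}(E,D)\simeq\operatorname{Map}_{D\text{-alg}}(D\wedge E,D)\simeq\operatorname{Map}_{R\text{-alg}}(B,R).$$
Under this equivalence, $\langle\theta,-\rangle$ is the induced map on $\pi_0$, restricted to $M$.

*The cotangent complex.* Let $\mathbb L$ denote the $E_\infty$ cotangent complex. By Lemma 3.1, $M/p$ is a filtered colimit of finite products of copies of $\mathbb F_p$. As $M$ is torsion-free, $\mathbb L_{M/\mathbb Z}\otimes\mathbb F_p=0$ for every $p$. So $\mathbb L_{M/\mathbb Z}$ is rational, and
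$$\mathbb L_{M/\mathbb Z}\simeq\mathbb L_{\mathbb Q[v^{\pm1}]/\mathbb Q}\simeq M\otimes\mathbb Q .$$
We have $B\otimes_R\pi_0R=\pi_0R\otimes M$. By base change, for every $\pi_0B$-module $P$,
$$\operatorname{Map}_B(\mathbb L_{B/R},\Sigma^nP)\simeq\operatorname{Map}_{\mathbb Z}(\mathbb Q,\Sigma^nP).\tag{6.1}$$

*The Postnikov tower.* Fix a ring map $\lambda\colon M\to\pi_0R$. Let $X_n$ be the space of $R$-algebra maps $B\to\tau_{\le n}R$ inducing $\lambda$. The space $X_0$ is contractible.

For $n\ge1$, the map $\tau_{\le n}R\to\tau_{\le n-1}R$ is a square-zero extension by $\Sigma^n\pi_nR$ [Lu, §7.4.1]. By (6.1), the obstruction to lifting a point of $X_{n-1}$ lies in $\operatorname{Ext}^{n+1}_{\mathbb Z}(\mathbb Q,\pi_nR)$, which is zero. The space of lifts is equivalent to $\operatorname{Map}_{\mathbb Z}(\mathbb Q,\Sigma^n\pi_nR)$.

It follows that $\pi_0X_1\cong\operatorname{Ext}(\mathbb Q,\pi_1R)$. For $n\ge2$, the fibres of $X_n\to X_{n-1}$ are nonempty and connected. These maps are therefore bijective on $\pi_0$ and surjective on $\pi_1$. The Milnor sequence gives $\pi_0\lim X_n\cong\pi_0X_1$.

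If $D$ is $p$-complete, each $\pi_nR$ is derived $p$-complete, so $\operatorname{RHom}(\mathbb Q,\pi_nR)=0$. All the fibres are then contractible. ∎

By Lemma 5.1, $\langle\theta,-\rangle$ determines the underlying homotopy class of $\theta$. The map $\varphi$ itself corresponds to the ring homomorphism $f\mapsto f(1)$. This proves (1).

For (2), let $D$ be $E$ with another $E_\infty$-structure refining the same homotopy ring structure. By (1), the identity lifts to an $E_\infty$-map $E\to D$, and this map is an equivalence.

For (3), evaluation at $m^2$ is a ring map $M\to\mathbb Z[1/n]$. So $\psi^m$ lifts by Proposition 6.1.

Now let $S=\operatorname{Spec}\mathbb Z$ and let $n$ be odd. The Ext group vanishes because $KQ_{1,0}(\mathbb Z)$ is finite. It remains to list the ring maps
$$M\to A_0[1/n]=\{(a,a')\in\mathbb Z[1/n]^2: a\equiv a'\bmod 2\}.$$
The two components of such a map are evaluations at units $r,r'$ of $\mathbb Z[1/n]$. For $p\nmid n$, they induce compatible ring maps $C(\Gamma_p,\mathbb Z/p^k)\to\mathbb Z/p^k$. Such maps are evaluations at points, so $r,r'\in\Gamma_p$.

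A rational number that is a square in $\mathbb Q_p$ for almost all $p$ is a square. Hence $r=m^2$ with $m\in\mathbb Z[1/n]^\times$. The congruence says that all functions in $C(\Gamma_2,\mathbb F_2)$ agree at $r$ and $r'$. So $r=r'$. ∎

## 7. Proof of Theorem D

We follow the pattern of Bousfield's topological argument [Bo]. Since $\psi^g$ is unital, we may choose a lift $\mathbb 1\to J_p$ of the unit.

**Lemma 7.1.** The map $\mathbb 1\to J_p$ is an $E/p$-equivalence.

*Proof.* By (5.1), $1\wedge\psi^g$ acts on $E\wedge E_{(p)}=E_{(p)}\otimes M$ by $f(v)\mapsto f(g^2v)$. Consider the complex of flat groups
$$0\to\mathbb Z_{(p)}\to M_{(p)}\xrightarrow{\,f(v)\mapsto f(g^2v)-f(v)\,}M_{(p)}\to0.\tag{7.1}$$

It is exact modulo $p$. Indeed, let $d$ be the order of the prime-to-$p$ part of $\Gamma_p$. Restriction along $i\mapsto g^{2i}$ identifies $M/p$ with the functions $\mathbb Z\to\mathbb F_p$ that are $dp^k$-periodic for some $k$. The map in (7.1) becomes the difference operator. Its kernel consists of the constants. It is surjective because the partial sums of an $m$-periodic function are $pm$-periodic.

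For compact $Y$, the group $[Y,E/p]$ is killed by $p^2$. So (7.1) becomes exact after tensoring with this group. The long exact sequence of the fibre now shows that $[Y,E/p]\to[Y,E/p\wedge J_p]$ is bijective. ∎

**(1)** A $p$-complete $E$-module $N$ is $E/p$-local. For if $E/p\wedge Z=0$, then $p$ is invertible on $E\wedge Z$, and so $\operatorname{map}(Z,N)=\operatorname{map}_E(E\wedge Z,N)=0$.

The spectrum $(J_p\wedge X)^\wedge_p$ is the fibre of a map between two such modules, so it is local. By Lemma 7.1, the map to it from $X$ is an $E/p$-equivalence.

**(2)** The same argument applies to $(2,\eta)$-complete modules, since $KGL/2=KQ/(2,\eta)$.

**(3)** Define $e\colon E_{\mathbb Q}\to E_{\mathbb Q}$ by $\langle e,v^m\rangle=\delta_{m,0}$. By (5.1), $e$ is idempotent, and $1\wedge e$ projects $E_{\mathbb Q}\otimes M$ onto the summand indexed by $v^0$. Let $J_0$ be the retract of $E_{\mathbb Q}$ defined by $e$. Then $\mathbb 1_{\mathbb Q}\to J_0$ is an $E$-equivalence.

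For any $X$, consider the maps
$$X_{\mathbb Q}\to J_0\wedge X,\qquad X/p\to J_p\wedge X/p\quad(p\text{ prime}).\tag{7.2}$$
They are $E$-equivalences. Their targets are $E$-local, being retracts of $E$-modules or fibres of maps between $E$-modules. So each map is an equivalence exactly when its source is $E$-local.

Suppose every $X/p$ is $E$-local. Then $X/p^\infty\simeq J_p\wedge X/p^\infty$ for every $p$. So $\bigoplus_pX/p^\infty$ is the fibre of a self-map of the $E$-module $\bigoplus_pE_{(p)}\wedge X/p^\infty$, and is therefore $E$-local. The cofibre sequence
$$X\to X_{\mathbb Q}\to\bigoplus_pX/p^\infty$$
then shows that $X$ is local if and only if $X_{\mathbb Q}$ is.

If $X$ is local, so is every $X/p$. We conclude that $X$ is $E$-local if and only if all the maps (7.2) are equivalences. This condition is preserved by smashing with any spectrum. Hence $L_E\mathbb 1\wedge X$ is $E$-local for all $X$, and $L_EX\simeq L_E\mathbb 1\wedge X$. ∎
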